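\documentclass[11pt,centertags]{amsart}
\usepackage{amssymb}
\usepackage{mathptmx}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\EE}{\mathsf{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fH}{\mathfrak{H}}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\sgn}{sgn}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{introtheorem}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Spectra and subspaces under off-diagonal perturbations]
{Spectra and spectral subspaces under off-diagonal perturbations: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

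\subjclass[2020]{Primary 47A15, 47A55; Secondary 47B15}

\begin{abstract}
We give a short self-contained proof of the two theorems of Kostrykin, Makarov,
and Motovilov on off-diagonal perturbations of a self-adjoint operator. It uses
no quadratic numerical range, graph subspaces, Riccati equations, or
$\tan2\Theta$ Theorem, and the constant $\pi/2$ is derived rather than quoted.
One more computation gives the sharp a priori $\tan\Theta$ bound of Albeverio
and Motovilov in its full range.
\end{abstract}

\maketitle

\section*{Introduction}

Let $A$ be a bounded self-adjoint operator on a Hilbert space $\fH$ whose
spectrum is the union of two nonempty sets $\sigma$ and $\Sigma$ with
$d=\dist(\sigma,\Sigma)>0$, and let $P=\EE_A(\sigma)$ be the spectral projection
for $\sigma$. A general bounded self-adjoint perturbation $V$ can move each of
the two sets by $\|V\|$, so they may merge as soon as $\|V\|$ reaches $d/2$.
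Kostrykin, Makarov, and Motovilov \cite{KMM07} showed that the threshold is
higher if $V$ is \emph{off-diagonal}, that is,
\begin{equation}\label{off}
PVP=P^\perp VP^\perp=0,
\end{equation}
and they estimated how far the spectral subspace turns in passing from $A$ to
$B=A+V$. The answer depends on the position of the two sets.

\begin{description}
\item[\textit{Case} $\mathrm{I}$] nothing is assumed beyond $d>0$.
\item[\textit{Case} $\mathrm{II}$] the convex hull $\cK(\sigma)$ of $\sigma$
contains no point of $\Sigma$.
\end{description}

The purpose of this note is to prove their results from the spectral theorem
and elementary calculus.

\medskip

\textbf{Main results.} Put $v=\|V\|$ and
\[
\delta=v\tan\Bigl(\frac12\arctan\frac{2v}{d}\Bigr).
\]
By the double angle formula, $\delta$ is the nonnegative root of
\begin{equation}\label{delta}
\delta(\delta+d)=v^2 .
\end{equation}
Write $\cO_r(\Delta)$ and $\cU_r(\Delta)$ for the open and the closed
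$r$-neighborhood of a set $\Delta\subset\bbR$. The two principal results of
\cite{KMM07} read as follows.

\begin{introtheorem}\label{T1}
Let $V$ satisfy \eqref{off}, and let $v<\frac{\sqrt3}{2}d$ or, equivalently,
$\delta<d/2$.

\textup{(i)} The set $\spec(B)\cap\cO_{d/2}(\sigma)$ equals
$\spec(B)\cap\cU_\delta(\sigma)$. It is nonempty, closed, and separated from the
rest of $\spec(B)$.

\textup{(ii)} If $v<c_\pi d$, where
$c_\pi=\frac{3\pi-\sqrt{\pi^2+32}}{\pi^2-4}=0.503288\ldots$, then
\[
\|\EE_A(\sigma)-\EE_B(\cO_{d/2}(\sigma))\|\le\frac\pi2\,\frac{v}{d-\delta}<1 .
\]
\end{introtheorem}

\begin{introtheorem}\label{T2}
Let $V$ satisfy \eqref{off}, let $\cK(\sigma)\cap\Sigma=\emptyset$, and let
$v<\sqrt2\,d$ or, equivalently, $\delta<d$.

\textup{(i)} The set $\spec(B)\cap\cO_{d}(\sigma)$ equals
$\spec(B)\cap\cU_\delta(\sigma)$. It is nonempty, closed, and separated from the
rest of $\spec(B)$.

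\textup{(ii)} One has
\[
\|\EE_A(\sigma)-\EE_B(\cO_{d}(\sigma))\|\le
\sin\Bigl(\arctan\frac{v}{d-\delta}\Bigr)<1 .
\]
\end{introtheorem}

In \cite{KMM07}, parts (i) rest on the quadratic numerical range \cite{LMMT} and
on the stability of a gap between subordinated spectra. Theorem \ref{T1}\,(ii)
rests on a quoted bound for the Sylvester equation. For Theorem \ref{T2}\,(ii),
the Davis--Kahan $\tan2\Theta$ Theorem \cite{DK} is applied twice to a
$3\times3$ operator matrix to show that the perturbed subspace is a graph, and
then the angular operator of this graph is estimated.

Later work has strengthened the subspace estimates, at the cost of longer
arguments. In Case I the difference of the projections is now known to have norm
less than one for $v<0.694\,d$ \cite{MS,S16}; the proofs take the above
information on the spectrum and the Sylvester bound as input. In Case II the
optimal estimate is the following \emph{a priori $\tan\Theta$ Theorem}.

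\begin{introtheorem}\label{T3}
Under the assumptions of Theorem \ref{T2},
\[
\|\EE_A(\sigma)-\EE_B(\cO_{d}(\sigma))\|\le\sin\Bigl(\arctan\frac vd\Bigr).
\]
\end{introtheorem}

For $v<d$ this is due to Motovilov and Selin \cite{MSe}, with a second proof in
\cite{M16}. The full range was reached by Albeverio and Motovilov \cite{AM}, who
combine \cite{MSe} with an existence theorem for the operator Riccati equation
\cite{KMM05} and a finite rank approximation. These papers also allow unbounded
$A$, which we do not. For recent estimates in symmetric norms see \cite{BM}.

Our proof has three ingredients. First, every $\lambda\in\spec(B)$ satisfies
\[
0\le(\lambda-\alpha)(\lambda-\beta)\le v^2
\quad\text{for some }\alpha\in\sigma,\ \beta\in\Sigma .
\]
Both parts (i) are read off from this. Second, one formula for the Poisson
kernel yields the constant $\pi/2$. Third, in Case II the triangle inequality
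bounds $\|P^\perp Q\|$, where $Q$ is the perturbed projection, with no prior
knowledge that $\Ran Q$ is a graph. Continuity along the path $A+tV$ turns this
into a bound for $\|P-Q\|$, so the $3\times3$ matrix, the $\tan2\Theta$ Theorem,
and the angular operator all drop out. Theorem \ref{T3} is not needed for
Theorems \ref{T1} and \ref{T2}; we prove it at the end because it now takes only
half a page. The three theorems are not new, and the sources of the individual
ideas are recorded in Remarks \ref{R1}, \ref{R2}, and \ref{R3}.

As for notation, $\EE_T(\Delta)$ is the spectral projection of a self-adjoint
operator $T$ for a Borel set $\Delta$, and $P^\perp=I-P$. All projections are
orthogonal.

\section{Location of the Spectrum}
\numberwithin{equation}{section}

The following assumptions are in force throughout.

\begin{hypothesis}\label{H}
The operators $A$ and $V$ are bounded and self-adjoint, $B=A+V$, and
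$\spec(A)=\sigma\cup\Sigma$ with nonempty sets $\sigma$, $\Sigma$ at distance
$d>0$. The projection $P=\EE_A(\sigma)$ satisfies \eqref{off}.
\end{hypothesis}

\begin{lemma}\label{oval}
Assume Hypothesis \ref{H}. For each $\lambda\in\spec(B)$ there are
$\alpha\in\sigma$ and $\beta\in\Sigma$ such that
\begin{equation}\label{pair}
0\le(\lambda-\alpha)(\lambda-\beta)\le v^2 .
\end{equation}
\end{lemma}

\begin{proof}
Shift $A$ so that $\lambda=0$, and suppose that there is no such pair. Then
$0\notin\spec(A)$, so $\fH$ is the orthogonal sum of the positive and negative
spectral subspaces $\fH_\pm$ of $A$. Let $x\in\fH_+$. If both $\sigma$ and
$\Sigma$ have positive points, let $\alpha$ and $\beta$ be the least ones. Then
$\alpha\beta>v^2$, and
\[
\langle Bx,x\rangle\ge
\alpha\|Px\|^2-2v\|Px\|\,\|P^\perp x\|+\beta\|P^\perp x\|^2
\ge\varepsilon\|x\|^2
\]
with $\varepsilon>0$ independent of $x$. Otherwise $\fH_+$ lies in $\Ran P$ or in
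$\Ran P^\perp$, and again
$\langle Bx,x\rangle=\langle Ax,x\rangle\ge\varepsilon\|x\|^2$. In the same way
$\langle Bx,x\rangle\le-\varepsilon\|x\|^2$ on $\fH_-$, after decreasing
$\varepsilon$ if necessary. For $x=x_++x_-$ with $x_\pm\in\fH_\pm$ we get
\[
\|Bx\|\,\|x\|\ge\Re\langle Bx,x_+-x_-\rangle
=\langle Bx_+,x_+\rangle-\langle Bx_-,x_-\rangle\ge\varepsilon\|x\|^2 .
\]
Hence the self-adjoint operator $B$ is boundedly invertible, a contradiction.
\end{proof}

From now on $r=d/2$ in Case I and $r=d$ in Case II. By \eqref{delta}, the
condition $\delta<r$ means $v<\frac{\sqrt3}{2}d$ and $v<\sqrt2\,d$,
respectively. Set
\[
Q_t=\EE_{A+tV}(\cO_r(\sigma))\quad(0\le t\le1),\qquad Q=Q_1 ,
\]
and note that $Q_0=P$.

\begin{theorem}\label{loc}
Assume Hypothesis \ref{H}, and let $\delta<r$. Then

\textup{(i)} $\spec(B)\subset\cU_\delta(\sigma)\cup\cU_\delta(\Sigma)$;

\textup{(ii)} $\spec(B)\cap\cO_r(\sigma)=\spec(B)\cap\cU_\delta(\sigma)$;

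\textup{(iii)} $Q_t$ is norm continuous in $t$, and $Q_t\ne0$ for all $t$.
\end{theorem}

\begin{proof}
(i) Let $\lambda\in\spec(B)$, and take $\alpha$, $\beta$ as in \eqref{pair}. The
left inequality there says that one of these two points, call it $\gamma$, lies
on the closed segment joining $\lambda$ to the other. With $m=|\lambda-\gamma|$,
the right inequality gives $m(m+d)\le v^2$. Thus $m\le\delta$ by \eqref{delta}.

(ii) It suffices to show that $\gamma=\alpha$ whenever
$\lambda\in\cO_r(\sigma)$. In Case I this holds because
$|\lambda-\beta|>d/2>\delta$. In Case II the interval
$(\inf\sigma-d,\sup\sigma+d)$ contains $\lambda$ and $\alpha$ but no point of
$\Sigma$, so $\beta$ cannot lie on the segment joining them.

(iii) Let $\varphi$ be a continuous function equal to $1$ on
$\cU_\delta(\sigma)$ and to $0$ outside $\cO_r(\sigma)$. Replacing $V$ by $tV$
does not increase $\delta$, so (ii) gives $Q_t=\varphi(A+tV)$. This is norm
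continuous in $t$, as one sees by approximating $\varphi$ by polynomials. Since
$\|Q_t\|\in\{0,1\}$ and $Q_0\neq0$, no $Q_t$ vanishes.
\end{proof}

The set in (ii) is closed, it is nonempty by (iii), and its distance from the
rest of $\spec(B)$ is at least $r-\delta$. This proves Theorem \ref{T1}\,(i) and
Theorem \ref{T2}\,(i).

\begin{remark}\label{R1}
Splitting $\fH$ at the point $\lambda$ is the idea of
\cite[Theorem 1.3]{KMM07}, and testing against $x_+-x_-$ is the usual way to
invert a quasidefinite matrix (cf.\ \cite{Ves}). Inequality \eqref{pair} is a
signed form of an enclosure by Cassini ovals (cf.\ \cite{DMS}). For matrices, a
bound for individual eigenvalues in terms of $\delta$ is given in \cite{LL}.
\end{remark}

\begin{remark}
The thresholds cannot be raised, as the matrices of
\cite[Examples 1.5 and 1.6]{KMM07} show. Indeed, the eigenvalues of
$\bigl(\begin{smallmatrix}\alpha&v\\ v&\beta\end{smallmatrix}\bigr)$ solve
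$(\lambda-\alpha)(\lambda-\beta)=v^2$. For $v=\sqrt3/2$, the direct sum of the
blocks with $(\alpha,\beta)=(-\frac32,-\frac12)$ and $(\frac12,\frac32)$ has
spectrum $\{-2,0,2\}$, which misses $\cO_{1/2}(\sigma)$. For $v=\sqrt2$, the
block with $(\alpha,\beta)=(0,-1)$ has spectrum $\{-2,1\}$, which misses
$\cO_1(\sigma)$. In both examples $d=1$.
\end{remark}

\section{Rotation of Spectral Subspaces}

We begin with two classical facts and include their proofs. For the first one,
cf.\ \cite[Theorem I.6.34]{Kato}.

\begin{lemma}\label{two}
For any projections $P$ and $Q$,
\[
\|P-Q\|=\max\{\|PQ^\perp\|,\|P^\perp Q\|\}.
\]
If $\|P-Q\|<1$, then the two norms on the right are equal.
\end{lemma}

\begin{proof}
The two terms in $P-Q=PQ^\perp-P^\perp Q$ have orthogonal ranges, and so do
their adjoints. This gives the formula. The operator $C=P+Q-I$ satisfies
$CP=QC$, $CQ=PC$, and $C^2=I-(P-Q)^2$. If $\|P-Q\|<1$, then $C$ is invertible,
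so the self-adjoint operators $P^\perp QP^\perp$ and $Q^\perp PQ^\perp$ are
similar and have the same norm.
\end{proof}

\begin{proposition}\label{syl}
Let $S$ and $T$ be bounded self-adjoint operators, possibly on different spaces,
and let $X$ be a bounded operator from the space of $T$ to that of $S$. Then
\[
\dist(\spec(S),\spec(T))\,\|X\|\le\frac\pi2\,\|SX-XT\| .
\]
\end{proposition}

\begin{proof}
For $y>0$ define the odd function
\[
h_y(u)=\frac{\sin u}{\sinh y}\cdot\frac{y}{\pi(u^2+y^2)},\qquad u\in\bbR .
\]
The second factor is the Poisson kernel, with Fourier transform
$e^{-|\omega|y}$. Therefore
\begin{equation}\label{poisson}
\int_\bbR h_y(u)\sin\omega u\,du
=\frac{e^{-(\omega-1)y}-e^{-(\omega+1)y}}{2\sinh y}=e^{-\omega y},
\qquad\omega\ge1 .
\end{equation}
The sign of $h_y$ is $\sgn\sin u=\frac4\pi\sum_{k\text{ odd}}k^{-1}\sin ku$, and
this series converges boundedly. So \eqref{poisson} also gives
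$\|h_y\|_{L^1}=\frac4\pi\sum_{k\text{ odd}}k^{-1}e^{-ky}$. Integrating over $y$,
we find that $h=\int_0^\infty h_y\,dy$ satisfies
\begin{equation}\label{kernel}
\|h\|_{L^1}=\frac4\pi\sum_{k\text{ odd}}\frac1{k^2}=\frac\pi2,
\qquad
\int_\bbR h(u)e^{i\omega u}\,du=\frac i\omega\quad(|\omega|\ge1).
\end{equation}

By scaling, let the distance between the spectra be $1$. We may assume that $S$
and $T$ have finite spectra, since each is a norm limit of operators whose
spectra are finite subsets of its own. Then
\[
iX=\int_\bbR h(u)\,e^{iuS}(SX-XT)e^{-iuT}\,du ,
\]
as one checks from \eqref{kernel} by multiplying with an eigenprojection of $S$
on the left and one of $T$ on the right. Taking norms completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}\,\textup{(ii)}]
Apply Proposition \ref{syl} to $S=A|_{\Ran P}$, $T=B|_{\Ran Q^\perp}$, and
$X=P|_{\Ran Q^\perp}$. Here $SX-XT=-PV|_{\Ran Q^\perp}$, while $\spec(S)=\sigma$
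and, by Theorem \ref{loc}, $\spec(T)\subset\cU_\delta(\Sigma)$. Hence
\[
\|PQ^\perp\|\le\frac\pi2\,\frac v{d-\delta}.
\]
The same argument with $P^\perp$ and $Q$ gives the same bound for
$\|P^\perp Q\|$, and Lemma \ref{two} gives it for $\|P-Q\|$. Finally, let
$v<c_\pi d$ and $\eta=d-\frac\pi2v$. Then $\eta>0$ and
\[
4\bigl(\eta(\eta+d)-v^2\bigr)=(\pi^2-4)v^2-6\pi vd+8d^2>0,
\]
because $c_\pi d$ is the smaller root of this polynomial in $v$. By
\eqref{delta} we have $\delta<\eta$, that is, $\frac\pi2v<d-\delta$.
\end{proof}

\begin{remark}\label{R2}
The Fourier method in Proposition \ref{syl} is that of Bhatia, Davis, and
McIntosh \cite{BDM}. The extremal problem solved by $h$ goes back to Sz.-Nagy
\cite{SzN}, and $\pi/2$ is optimal by \cite{McE}. We have only written the
kernel so that both properties \eqref{kernel} come from the one identity
\eqref{poisson}. The passage from Proposition \ref{syl} to Theorem
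\ref{T1}\,(ii) is as in \cite{KMM07}.
\end{remark}

We turn to Case II, with $\delta<d$. After a shift, $\cK(\sigma)=[-a,a]$, so
that
\begin{equation}\label{norms}
\|APx\|\le a\|Px\|,\qquad\|AP^\perp x\|\ge(a+d)\|P^\perp x\|,\qquad x\in\fH .
\end{equation}
The proof of Theorem \ref{T2}\,(ii) takes two steps.

\medskip

\textbf{1.} \emph{A bound for $\|P^\perp Q\|$.} Put $s=\|P^\perp Q\|$ and
$c=\sqrt{1-s^2}$. Choose unit vectors $x_n\in\Ran Q$ with
$\|P^\perp x_n\|\to s$, and hence $\|Px_n\|\to c$. Passing to a subsequence, let
$\|Bx_n\|\to\xi$. By \eqref{off},
\[
AP^\perp x_n=P^\perp Bx_n-VPx_n .
\]
Since $Bx_n\in\Ran Q$, we have $\|P^\perp Bx_n\|\le s\|Bx_n\|$. Thus
\eqref{norms} and the triangle inequality give
\begin{equation}\label{key}
(a+d)s\le s\xi+vc .
\end{equation}
By Theorem \ref{loc}\,(ii), $\xi\le a+\delta$. Therefore $(d-\delta)s\le vc$,
which means that
\[
\|P^\perp Q\|\le\kappa:=\sin\Bigl(\arctan\frac v{d-\delta}\Bigr)<1 .
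\]

\textbf{2.} \emph{From $\|P^\perp Q\|$ to $\|P-Q\|$.} Step 1 applied to $tV$
shows that $\|P^\perp Q_t\|\le\kappa$ for all $t\in[0,1]$. By Lemma \ref{two},
the function $t\mapsto\|P-Q_t\|$ takes no value in the interval $(\kappa,1)$. It
is continuous by Theorem \ref{loc}\,(iii), and it vanishes at $t=0$. Hence
$\|P-Q\|\le\kappa$, and Theorem \ref{T2} is proved. \qed

\medskip

The sharp bound follows from a closer look at the same vectors $x_n$.

\begin{proof}[Proof of Theorem \ref{T3}]
In the notation of Step 1, we claim that
\begin{equation}\label{claim}
s^2\le2c^2\quad\text{implies}\quad sd\le cv .
\end{equation}
If $\xi\le a$, this is contained in \eqref{key}. Let $\xi>a$. Passing to a
subsequence again, let $\|VP^\perp x_n\|\to\nu$; then $\nu\le sv$. Since
$Bx_n\in\Ran Q$, we have
\[
c\|Bx_n\|\le\|PBx_n\|=\|APx_n+VP^\perp x_n\| .
\]
Thus $c\xi\le ca+\nu$, and $s^2-c^2\le c^2$ yields
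\begin{equation}\label{upper}
(s^2-c^2)(\xi^2-a^2)\le c^2(\xi^2-a^2)\le2ca\nu+\nu^2 .
\end{equation}

The operator $s^2Q-QP^\perp Q$ is nonnegative and its quadratic form tends to
zero on $x_n$. Hence $QP^\perp x_n-s^2x_n\to0$, and so $QPx_n-c^2x_n\to0$. As
$B^2x_n\in\Ran Q$, it follows that
\[
\|BP^\perp x_n\|^2-\|BPx_n\|^2
=\Re\langle Q(P^\perp-P)x_n,B^2x_n\rangle\longrightarrow(s^2-c^2)\xi^2 .
\]
If $x$ lies in $\Ran P$ or in $\Ran P^\perp$, then $Ax\perp Vx$ and
$\|Bx\|^2=\|Ax\|^2+\|Vx\|^2$. Using this and \eqref{norms} on the left-hand
side, we obtain
\begin{equation}\label{lower}
s^2(a+d)^2+\nu^2-c^2(a^2+v^2)\le(s^2-c^2)\xi^2 .
\end{equation}
Adding \eqref{upper} and \eqref{lower} gives
\[
s^2(a+d)^2\le s^2a^2+2ca\nu+c^2v^2\le(sa+cv)^2,
\]
which proves \eqref{claim}.

Let $\kappa_0=\sin(\arctan(v/d))$. Since $v<\sqrt2\,d$, we have
$\kappa_0<\sqrt{2/3}$. By \eqref{claim}, applied to $tV$, and Lemma \ref{two},
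the function $t\mapsto\|P-Q_t\|$ takes no value in $(\kappa_0,\sqrt{2/3}\,]$. As
in Step 2, we conclude that $\|P-Q\|\le\kappa_0$.
\end{proof}

\begin{remark}\label{R3}
Step 1 is the $\tan\Theta$ computation of \cite[Theorem 2.4]{KMM07} (see also
\cite{DK,KMM05,Nak}), carried out with $\|P^\perp Q\|$ in place of the angular
operator. For matrices the graph assumption can be removed by counting
dimensions \cite{M12}, and Step 2 does the work of that count. Continuity in the
coupling constant is a familiar device in this subject; see, e.g.,
\cite{MS,S14}. The limit relation preceding \eqref{lower} is a form of an
identity in \cite[Lemma 2.2]{AM}. The distinction between $\xi\le a$ and $\xi>a$
and the bound $c\xi\le ca+\nu$ also occur in \cite{AM}, where they are used for
angles greater than $\pi/4$. Combining them with \eqref{key} covers all angles
up to $\arctan\sqrt2$ at once.
\end{remark}

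\end{document}
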